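\documentclass[10pt,a4paper]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsthm}

\title[Twisted cubics on a Pfaffian cubic fourfold]{Twisted cubics on a Pfaffian cubic fourfold \\ from four points on its K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheoremstyle{dashthm}{3pt}{3pt}{\slshape}{}{\bfseries\upshape}{\ ---}{.5em}{}
\theoremstyle{dashthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand \ko {\mathcal O}
\newcommand \IP {\mathbb P}
\newcommand \IC {\mathbb C}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Hilb {Hilb}
\DeclareMathOperator \Grass {Grass}
\DeclareMathOperator \pf {pf}
\DeclareMathOperator \rk {rk}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Addington and Lehn: the symplectic eightfold of a Pfaffian cubic fourfold without planes is birational to the Hilbert scheme of four points on the associated K3 surface $X \subset \Grass(2,\IC^6)$.  Four general points of $X$ factor $\IC^6$ as $\IC^2 \otimes \IC^3$.  This turns the Pfaffian into a $3 \times 3$ determinant along a $\IP^3$, and so produces a net of twisted cubics.  Two explicit sections of the kernel bundle recover the four points from a general curve of the net.
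\end{abstract}

\maketitle

\section*{Introduction}

A general 6-dimensional space of skew forms on $\IC^6$ gives rise to a Pfaffian cubic fourfold $Y$ and a K3 surface $X \subset \Grass(2,\IC^6)$.  Beauville and Donagi \cite{bd} identified $\Hilb^2(X)$ with the variety of lines on $Y$ by linear algebra: to two planes $P_1, P_2 \in X$ they assigned the pencil of forms that vanish on $P_1 + P_2$.

For twisted cubics, the role of the variety of lines is played by the irreducible holomorphic symplectic eightfold $Z$ of Lehn, Lehn, Sorger and van Straten \cite{llsvs}.  It is defined for every smooth cubic fourfold without planes, as a quotient of the 10-dimensional space $M$ of generalized twisted cubics.  Addington and Lehn \cite{al} proved the following statements by projecting ideal sheaves of curves into Kuznetsov's K3 category and identifying that category with the derived category of $X$.  The purpose of this note is to prove them by linear algebra in the manner of \cite{bd}.

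\begin{theorem*}
Let $Y$ be a Pfaffian cubic fourfold that contains no plane, and let $X$ be its K3 surface.  Then $\Hilb^4(X)$ and $Z$ are birational.
\end{theorem*}

\begin{corollary*}
The eightfold of any smooth cubic fourfold without planes is a deformation of the Hilbert scheme of four points on a K3 surface.
\end{corollary*}

\noindent In \cite{al} it is also assumed that $X$ contains no line; we will not need this.\footnote{It is in fact automatic.  A line in $X$ consists of the planes $P$ with $v \in P \subset V_3$, for a fixed vector $v$ and 3-dimensional subspace $V_3$.  Then $\varphi(v,-)$ vanishes on $V_3$ for all our forms $\varphi$, so those with $\varphi(v,-) = 0$ fill at least a plane in $Y$.}  The corollary is deduced as in \cite{al}.  A general Pfaffian cubic contains no plane \cite{bd}, the eightfolds form a smooth family over the connected space of smooth cubics without planes \cite[Introduction]{llsvs}, and birational projective irreducible symplectic manifolds are deformations of one another \cite[Thm.~4.6]{huybrechts}.

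Section \ref{sec1} states what we use from \cite{llsvs}, which is contained in its two main theorems, and reduces the problem to showing that $M$ is birational to $\Hilb^4(X) \times \IP^2$.

Section \ref{sec2} constructs the curves.  Four general points of $X$ lie on a Veronese surface in the Grassmannian, coming from a factorization $\IC^6 = \IC^2 \otimes \IC^3$.  The forms in our space that vanish on this surface make up a $\IP^3$, on which the Pfaffian is a $3 \times 3$ determinant.  Two columns of the determinant define a twisted cubic on $Y$.

Section \ref{sec3} inverts the construction.  Along such a curve, the bundle of radicals of the skew forms, twisted by $\ko(1)$, has an explicit trivialization.  From it we read off the Veronese surface, and with it the four points.

Other proofs of the corollary, by degeneration to singular cubics, are due to C.~Lehn \cite{lehn} and to Koll\'ar, Laza, Sacc\`a and Voisin \cite[\S5.4]{klsv}.  Li, Pertusi and Zhao \cite{lpz} realized $Z$ as a moduli space of Bridgeland stable objects.  Addington and Giovenzana \cite{ag} combined \cite{al} with the Torelli theorem to decide for which cubics $Z$ is birational to a Hilbert scheme.  Our construction appears to be new, but its ingredients have precedents.  Iliev and Ranestad \cite{ir} study three points on a K3 surface of genus 9 through the cubic curve that joins them in the Lagrangian Grassmannian.  The Segre threefold $\IP^1 \times \IP^2$ occurs in Han's work on Pfaffian cubic curves and surfaces \cite[\S\S2--3]{han}, and the skew form \eqref{eq:form} below is a small case of a construction of Toeplitz, for which see \cite{ottaviani}.  The kernel bundle is a standard tool for Pfaffian cubics \cite{im}.  The passage from determinants to twisted cubics is classical, and underlies \cite{llsvs}.

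\section{\texorpdfstring{$Z$}{Z} as a quotient of the space of twisted cubics} \label{sec1}

We work over $\IC$, and $\IP(E)$ denotes the space of lines in a vector space $E$.  Let $Y \subset \IP^5$ be a smooth cubic that contains no plane.  A \emph{generalized twisted cubic} is a flat limit of smooth twisted cubics in $\IP^5$, and $M$ is the Hilbert scheme of those that lie on $Y$.  By \cite[Thms.~A and B]{llsvs}:
\begin{itemize}
\item $M$ is a smooth irreducible projective variety of dimension 10;
\item $Z$ is a smooth projective holomorphic symplectic variety of dimension 8, and there is a morphism $u\colon M \to Z$ which is a $\IP^2$-bundle over a dense open subset of $Z$.
\end{itemize}
We also use the fact that a smooth projective variety with trivial canonical bundle is not uniruled \cite[Cor.~IV.1.11]{kollar}.  It applies to $Z$, to a K3 surface $X$, and to $\Hilb^4(X)$.  The first lemma is an instance of the uniqueness of maximal rationally connected quotients.

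\begin{lemma} \label{lem:cancel}
If $M$ is birational to $\Hilb^4(X) \times \IP^2$ for a projective K3 surface $X$, then $Z$ is birational to $\Hilb^4(X)$.
\end{lemma}
\begin{proof}
The general fibers of $u$ and of the projection $p\colon M \dashrightarrow \Hilb^4(X)$ are rational surfaces.  Each map is constant on the general fiber of the other, for otherwise its target would be uniruled.  So $u$ and $p$ factor through each other, by rational maps between $\Hilb^4(X)$ and $Z$ that are necessarily mutually inverse.
\end{proof}

Points of $M$ will come from the following classical construction.

\begin{lemma} \label{lem:minors}
Let $\IP^3 \subset \IP^5$ be a linear subspace, and let $x,y,z$ be the columns of a $3 \times 3$ matrix of linear forms on $\IP^3$ whose determinant is an equation of $Y \cap \IP^3$.  Then the three $2 \times 2$ minors of the matrix $(x\ z)$ are linearly independent, and they define a curve $C \subset \IP^3$ with $[C] \in M$.  Moreover $H^0(\ko_C) = \IC$, and $C$ lies in no plane.
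\end{lemma}
\begin{proof}
As $Y$ contains no plane, the determinant is non-zero and irreducible.  Expanding it along $y$ shows that $C \subset Y$ and that the minors have no common factor.  They therefore generate an ideal of codimension at least 2, and the Hilbert--Burch theorem \cite[Thm.~20.15]{eis} gives an exact sequence
\[ 0 \to \ko_{\IP^3}(-3)^2 \xrightarrow{(x\ z)} \ko_{\IP^3}(-2)^3 \to \ko_{\IP^3} \to \ko_C \to 0. \]
It shows that the minors are independent, that $H^1(I_{C/\IP^3}) = H^0(I_{C/\IP^3}(1)) = 0$, and that the Hilbert polynomial of $C$ is $3n+1$.  Moving $(x\ z)$ to a general $3 \times 2$ matrix of linear forms deforms $C$ flatly to a smooth twisted cubic.
\end{proof}

\section{Pfaffians and determinants} \label{sec2}

Fix vector spaces $V$ and $L \subset \Lambda^2 V^*$, both of dimension 6, such that the schemes
\[ Y = \bigl\{ [\varphi] \in \IP(L) \bigm| \pf(\varphi) = 0 \bigr\}, \qquad
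X = \bigl\{ P \in \Grass(2,V) \bigm| \varphi|_P = 0 \text{ for all } \varphi \in L \bigr\} \]
are smooth of dimensions 4 and 2.  This is what is meant by a Pfaffian cubic fourfold and its K3 surface.  We continue to assume that $Y$ contains no plane.  The Pfaffian hypersurface is singular at forms of rank 2, so the smoothness of $Y$ implies that
\begin{equation} \label{eq:rank}
\rk(\varphi) \ge 4 \quad \text{for all non-zero } \varphi \in L.
\end{equation}

\begin{lemma} \label{lem:span}
Three general planes $P_1, P_2, P_3 \in X$ satisfy $V = P_1 \oplus P_2 \oplus P_3$.
\end{lemma}
\begin{proof}
The surface $X$ is a complete intersection of six hyperplanes in the 8-dimensional Grassmannian $G$.  By the Koszul complex and Kodaira vanishing, $H^0(I_{X/G}(1)) = L$.  Given a 4-dimensional subspace $T \subset V$, take a form of rank 2 with radical $T$.  By \eqref{eq:rank} it is not in $L$, so it is non-zero on a general $P \in X$, which means that $P \cap T = 0$.  Apply this first to some $T \supset P_1$ to find $P_2$, and then to $T = P_1 \oplus P_2$ to find $P_3$.
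\end{proof}

Thus the sets $\xi = \{P_1, \dotsc, P_4\} \subset X$ in which any three planes span $V$ form a dense open subset of $\Hilb^4(X)$.  For such a $\xi$ put
\[ K = \ker\bigl( P_1 \oplus \dotsb \oplus P_4 \to V \bigr), \qquad W = \IC^\xi / \IC \cdot (1,1,1,1), \]
and let $w_1, \dotsc, w_4 \in W$ be the images of the standard basis vectors.  The space $K$ is 2-dimensional.  It projects isomorphically to each $P_i$, because the sum of the other three planes is direct.  Hence $\bigoplus P_i = K \otimes \IC^\xi$, and dividing by $K$ we get canonical identifications
\[ V = K \otimes W, \qquad P_i = K \otimes w_i. \]
So $\xi$ lies on the Veronese surface $\IP(W) \subset \Grass(2,V)$ formed by the planes $K \otimes w$.  Now decompose
\[ \Lambda^2 V^* = (\Lambda^2 K^* \otimes S^2 W^*) \oplus (S^2 K^* \otimes \Lambda^2 W^*), \]
and let $N$ be the intersection of $L$ with the second summand.

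\begin{lemma} \label{lem:veronese}
For $\xi$ in a dense open subset $H \subset \Hilb^4(X)$ we have $\dim N = 4$, and the only planes of the form $K \otimes w$ that belong to $X$ are $P_1, \dotsc, P_4$.
\end{lemma}
\begin{proof}
In terms of a basis $e_1, e_2$ of $K$, the first component of $\varphi \in L$ is the quadratic form $q_\varphi(w) = \varphi(e_1 \otimes w, e_2 \otimes w)$.  So $N$ is the kernel of $\varphi \mapsto q_\varphi$, and $K \otimes w$ belongs to $X$ if and only if all the $q_\varphi$ vanish at $w$.  In particular the $q_\varphi$ lie in the pencil of conics through the four points $[w_i] \in \IP(W)$, no three of which are collinear.

If the $q_\varphi$ span this pencil, both assertions follow, and this is an open condition on $\xi$.  If they do not, they all vanish on a conic through $[w_1]$, so $X$ contains a rational curve through $P_1$.  As $X$ is not uniruled, that cannot happen for every $\xi$.
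\end{proof}

Let $\xi \in H$.  Choose a volume form $[-,-,-]$ on $W$.  It identifies $\Lambda^2 W^*$ with $W$, so there is a linear map $A\colon S^2 K \to \Hom(N,W)$ such that
\[ \varphi(a \otimes w',\, b \otimes w) = [A(ab)(\varphi),\, w',\, w] \qquad \text{for } \varphi \in N,\ a,b \in K,\ w',w \in W. \]
Choose also a basis $e_1, e_2$ of $K$, write $(v_1, v_2)$ for $e_1 \otimes v_1 + e_2 \otimes v_2 \in V$, and set
\[ x = A(e_1^2), \qquad y = A(e_1 e_2), \qquad z = A(e_2^2). \]
These are $W$-valued linear functions of $\varphi \in N$.  Suppressing their argument, we have
\begin{equation} \label{eq:form}
\varphi\bigl( (v'_1, v'_2), (v_1, v_2) \bigr) = [x, v'_1, v_1] + [y, v'_2, v_1] + [y, v'_1, v_2] + [z, v'_2, v_2].
\end{equation}
As a function of three arbitrary vectors $x,y,z \in W$, the Pfaffian of the right-hand side is an $\mathrm{SL}(W)$-invariant cubic form, hence a constant multiple of the determinant $[x,y,z]$.  The constant is non-zero because $\IP(N) \not\subset Y$.  Therefore $[x,y,z]$ is an equation of the cubic surface $Y \cap \IP(N)$; in particular $A$ is injective.  By Lemma~\ref{lem:minors}, the quadrics
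\begin{equation} \label{eq:curve}
[x,z,w], \qquad w \in W,
\end{equation}
cut out a generalized twisted cubic $C \subset Y \cap \IP(N)$.  Rescaling the volume form, or rescaling or exchanging $e_1$ and $e_2$, does not change $C$.  So $C$ depends only on $\xi$ and the point $[e_1 e_2] \in \IP(S^2 K)$.

\section{The birational map} \label{sec3}

Keep the notation of the last section.  By Lemma \ref{lem:minors}, the linear span of $C$ is $\IP(N)$.  For a linear map $r\colon N \to V$ and a vector $v \in V$, define a quadratic form on $N$ by
\[ Q_{r,v}(\varphi) = \varphi\bigl( r(\varphi), v \bigr), \]
and put
\[ R_C = \bigl\{ r \in \Hom(N,V) \bigm| Q_{r,v} \text{ lies in the ideal of $C$ for all } v \in V \bigr\}. \]
These definitions involve only the subscheme $C \subset \IP(L)$, not the choices that produced it.

\begin{lemma} \label{lem:kernel}
The maps $r_1 = (z,y)$ and $r_2 = (y,x)$ form a basis of $R_C$, and for $v = (v_1,v_2)$ we have
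\begin{equation} \label{eq:key}
Q_{r_1,v} = [x,z,v_1], \qquad Q_{r_2,v} = -[x,z,v_2].
\end{equation}
\end{lemma}
\begin{proof}
Substitution in \eqref{eq:form} gives
\begin{align*}
Q_{r_1,v} &= [x,z,v_1] + [y,y,v_1] + [y,z,v_2] + [z,y,v_2], \\
Q_{r_2,v} &= [x,y,v_1] + [y,x,v_1] + [y,y,v_2] + [z,x,v_2].
\end{align*}
This proves \eqref{eq:key}, and hence $r_1, r_2 \in R_C$.

The vectors $r_1(\varphi)$ and $r_2(\varphi)$ are independent for every non-zero $\varphi \in N$.  Indeed, a non-trivial relation $\beta r_1(\varphi) + \alpha r_2(\varphi) = 0$ says that $\alpha x + \beta y$ and $\alpha y + \beta z$ vanish at $\varphi$.  By \eqref{eq:form}, the radical of $\varphi$ would then contain the 3-dimensional space of vectors $(\alpha w, \beta w)$, contrary to \eqref{eq:rank}.

Consider the tautological map $\tau\colon V \otimes \ko_C(1) \to V^* \otimes \ko_C(2)$, given by $\varphi$ at the point $[\varphi]$.  We have just seen that $r_1$ and $r_2$ span a trivial rank-2 subbundle of $V \otimes \ko_C(1)$ on which $\tau$ vanishes.  By \eqref{eq:rank}, the map induced by $\tau$ on the rank-4 quotient bundle is injective on every fiber.  It is therefore locally split injective, whether or not $C$ is reduced, and so
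\[ \ker \tau = \ko_C\, r_1 \oplus \ko_C\, r_2. \]
Any $r \in R_C$ restricts to a section of $\ker \tau$.  Since $H^0(\ko_C) = \IC$, it agrees on $C$ with a constant linear combination of $r_1$ and $r_2$.  Since $C$ lies in no plane, it is equal to that combination.
\end{proof}

\begin{proposition} \label{prop:injective}
The curve $C$ determines $\xi \in H$ and $[e_1 e_2] \in \IP(S^2 K)$.
\end{proposition}
\begin{proof}
For a plane $P \subset V$, let $d_C(P)$ be the dimension of the span of the quadrics $Q_{r,v}$ with $r \in R_C$ and $v \in P$.  The map $w \mapsto [x,z,w]$ is injective by Lemma \ref{lem:minors}.  So by Lemma \ref{lem:kernel}, $d_C(P)$ is the dimension of the subspace of $W$ spanned by the components $v_1, v_2$ of all $v \in P$.  Thus $d_C(P) = 1$ if and only if $P = K \otimes w$ for some $w$, and Lemma \ref{lem:veronese} gives
\[ \xi = \bigl\{ P \in X \bigm| d_C(P) = 1 \bigr\}. \]

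From $\xi$ we recover $K$, $W$, and, up to a scalar, the injection
\[ 1 \otimes A\colon K \otimes S^2 K \to \Hom(N, K \otimes W) = \Hom(N,V). \]
By Lemma \ref{lem:kernel}, the preimage of $R_C$ is spanned by $e_1 \otimes e_2^2 + e_2 \otimes e_1 e_2$ and $e_1 \otimes e_1 e_2 + e_2 \otimes e_1^2$.  Multiplication maps it onto the pencil $\langle e_1 e_2^2,\, e_1^2 e_2 \rangle \subset S^3 K$, whose greatest common divisor is $e_1 e_2$.
\end{proof}

\begin{proof}[Proof of the theorem]
The definitions of $K$, $W$ and $N$ do not use an ordering of $\xi$, and these spaces form vector bundles over $H$.  Let $B \subset \IP(S^2 K)$ be the open set of pairs $(\xi, [e_1 e_2])$ with $e_1, e_2$ independent.  It is a smooth irreducible variety of dimension 10, birational to $\Hilb^4(X) \times \IP^2$.  Over $B$ the planes $\langle e_1^2, e_2^2 \rangle$ form a subbundle of $S^2 K$, namely the orthogonal complement of $e_1 e_2$ with respect to the discriminant.  So the equations \eqref{eq:curve} define a closed subscheme of $B \times Y$.  All its fibers have Hilbert polynomial $3n+1$, so it is flat over $B$ and gives a morphism $B \to M$.

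By Proposition \ref{prop:injective} this morphism is injective.  As $M$ is also irreducible of dimension 10 and the characteristic is zero, it is birational.  Lemma \ref{lem:cancel} now shows that $Z$ and $\Hilb^4(X)$ are birational.
\end{proof}

\end{document}
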